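\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\black}{{\blacksquare}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{ALMOST OVERTOTAL OPERATORS AND ZERO SETS IN BANACH SPACES OF CONTINUOUS FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A separable Banach space has an isomorphic copy in $C[0,1]$ whose non-zero elements have only countably many zeros if and only if it embeds into $C(L)$ for some countable compact $L$. The Cantor--Bendixson ranks on the two sides agree exactly. Every other subspace of $C[0,1]$ contains an infinite-dimensional subspace that vanishes on a Cantor set. The main tool is a transfinite form of the compactness theorem for almost overtotal sequences.
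\end{abstract}

\bigskip

{\it 2020 Mathematics Subject Classification}: Primary 46B03, 46E15; Secondary 46B50, 46B87

\bigskip

{\it Key words and phrases}: overtotal sequence, zero set, oscillating spectrum, countable compact space.

\section{Introduction}

A sequence of functionals on a Banach space $X$ is almost overtotal if none of its subsequences annihilates an infinite-dimensional subspace. Fonf and Zanco \cite{FZ} introduced this notion and proved that, for separable $X$, a bounded sequence of this kind is relatively norm-compact. They deduced a stronger form of a theorem of Enflo, Gurariy and Seoane-Sep\'ulveda \cite{EGS}: every infinite-dimensional subspace of $C[0,1]$ contains an infinite-dimensional subspace whose elements share infinitely many zeros. Related work treats the finer structure of such sequences \cite{FSTZ}, zeros in sequence spaces \cite{CS} and non-separable spaces \cite{RS}. The zeros supplied by \cite{EGS} and \cite{FZ} may form just a convergent sequence.

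The aim of this paper is to determine how large a set of zeros is forced by the isomorphic type of the space. We show that, for every ordinal $1\le\alpha\le\omega_1$,

\begin{quote}\it
a separable Banach space has a copy in $C[0,1]$ in which the zero set of every non-zero function has empty $\alpha$-th derived set if and only if it embeds into $C(L)$ for some countable compact $L$ with empty $\alpha$-th derived set.
\end{quote}

\noindent When this fails, in every copy a whole infinite-dimensional subspace vanishes on a set whose $\alpha$-th derived set is non-empty. For instance, every copy of $l_2$ in $C[0,1]$ has an infinite-dimensional subspace that vanishes on a Cantor set. In section 2 we extend the theorem of Fonf and Zanco to all ordinals $\alpha\le\omega_1$, describe the operators that satisfy its conclusion, and show that the extension is sharp. In section 3 we derive the characterization above. We also identify the spaces that have a copy with countable oscillating spectrum, or a copy made of functions that are differentiable off countable sets.

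\medskip

Scalars are real or complex, subspaces are closed, and $[S]$ is the closed linear span of $S$. The letter $K$ denotes a non-empty compact metric space, with metric $d\le 1$. The $\alpha$-th Cantor--Bendixson derived set of a compact set $F$ is $F^{(\alpha)}$. For finite unions of compact sets, the $\alpha$-th derived set of the union is the union of the $\alpha$-th derived sets. A closed set $F\subset K$ is countable if $F^{(\omega_1)}=\emptyset$, and contains a Cantor set otherwise.

Given a bounded linear operator $T:X\to C(K)$, we put $\delta_t(x)=(Tx)(t)$. In this way operators correspond to bounded $w^*$-continuous maps $\delta:K\to X^*$, and $\|T\|=\sup_t\|\delta_t\|$. For $x\in X$ and $Y\subset X$ we put
$$Z(x)=\{t\in K:\ (Tx)(t)=0\},\qquad Z(Y)=\bigcap_{y\in Y}Z(y).$$
When $X$ is a subspace of $C(K)$, all notions refer to the inclusion operator.

\medskip

We need two definitions.

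\begin{definition}
Let $1\le\alpha\le\omega_1$. The operator $T$ is $\alpha$-overtotal if $Z(x)^{(\alpha)}=\emptyset$ for every $x\ne0$. It is almost $\alpha$-overtotal if $Z(Y)^{(\alpha)}=\emptyset$ for every infinite-dimensional subspace $Y\subset X$.
\end{definition}

The first property implies the second. The case $\alpha=1$, finitely many zeros, corresponds to the notions of \cite{FZ}. The case $\alpha=\omega_1$ means countably many zeros. As an example, the M\"untz space $[\{t^{n^2}\}_{n\ge1}]\subset C[0,1]$ is $2$-overtotal: its elements extend holomorphically to the open unit disk \cite{CE}, so their zeros can accumulate only at $1$.

\begin{definition}
The operator $T$ oscillates at $t\in K$ along a set $B\subset K$ if there are $s_k\in B$ with $s_k\to t$ and $\inf_k\|\delta_{s_k}-\delta_t\|>0$. The iterated spectra of $T$ are the sets $\Omega^0=K$,
$$\Omega^{\beta+1}=\{t\in\Omega^\beta:\ T\ \mbox{oscillates at}\ t\ \mbox{along}\ \Omega^\beta\},$$
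and $\Omega^\lambda=\bigcap_{\beta<\lambda}\Omega^\beta$ for limit ordinals $\lambda$.
\end{definition}

The set $\Omega^1$ is the oscillating spectrum of \cite{EGS}, and it is empty exactly when $T$ is compact. The iteration is the one used for scatteredly continuous maps \cite{BB}. It differs from Szlenk's derivation in that the size of the oscillation may depend on the point.

We record three simple facts. First, $s\mapsto\|\delta_s-\delta_t\|$ is lower semicontinuous. Hence
\begin{equation}\label{closure}
\mbox{$T$ oscillates at $t$ along $B$ if and only if it does so along $\overline B$.}
\end{equation}
Second, the closed sets $\overline{\Omega^\beta}$ decrease, so $\overline{\Omega^\gamma}=\overline{\Omega^{\gamma+1}}$ for some $\gamma<\omega_1$. By (\ref{closure}) we get $\Omega^{\gamma+2}=\Omega^{\gamma+1}$, and therefore
\begin{equation}\label{stable}
\mbox{the sets $\Omega^\beta$ are constant from some countable ordinal on.}
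\end{equation}
Third, if $F\subset K$ is closed, then by induction the $\beta$-th spectrum of the operator $x\mapsto (Tx)|_F$ is contained in $F\cap\Omega^\beta$.

\section{Main results}

\begin{theorem}\label{zeros}
Let $1\le\alpha\le\omega_1$. If $T:X\to C(K)$ is almost $\alpha$-overtotal, then $\Omega^\alpha=\emptyset$.
\end{theorem}

The proof rests on the following construction, which adds common zeros one at a time near those already chosen.

\begin{lemma}\label{build}
Let $X$ be infinite-dimensional, $t_0\in K$, and let $\mathcal B$ be a countable family of subsets of $K$. There are an infinite-dimensional subspace $Y\subset X$ and a set $S$, with $t_0\in S\subset Z(Y)$, that have the following property. If $t\in S$, $B\in\mathcal B$ and $T$ oscillates at $t$ along $B$, then $t$ is an accumulation point of $S\cap B$.
\end{lemma}

\noindent{\bf Proof.} We construct finite sets $\{t_0\}=S_1\subset S_2\subset\dots$, numbers $\eta_n>0$ and linearly independent vectors $x_1^n,\dots,x_n^n$ in
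$$N_n=\{x\in X:\ \delta_s(x)=0\ \ \forall s\in S_n\}$$
such that

\smallskip
(i) any $y_1,\dots,y_n$ with $\|y_i-x_i^n\|\le2\eta_n$ are linearly independent;

(ii) $\eta_{n+1}\le\eta_n/2$, and $\|x_i^{n+1}-x_i^n\|\le\eta_n$ for $i\le n$.

\smallskip
\noindent Start with any non-zero $x_1^1\in N_1$ and any $\eta_1<\|x_1^1\|/2$.

A {\it task} is a triple $(t,B,j)$, where $B\in\mathcal B$, $j\in\mathbb N$ and $T$ oscillates at $t$ along $B$. To perform it means to add to our set a point $s\in B$ with $0<d(s,t)<1/j$. At step $n$ we perform one task with $t\in S_n$. Each point has only countably many tasks, so a diagonal enumeration ensures that every task of every point of $S=\bigcup_nS_n$ is eventually performed.

Let $(t,B,j)$ be the task of step $n$. Choose $s_k\in B$ with $s_k\to t$ such that the functionals $g_k=\delta_{s_k}-\delta_t$ satisfy $\inf_k\|g_k\|>0$. The sequence $\{g_k\}$ is bounded and $w^*$-null. The space $H=[\{\delta_s\}_{s\in S_n}]=N_n^\perp$ is finite-dimensional and contains $\delta_t$, so
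$$\|\delta_{s_k}|_{N_n}\|={\rm dist}(\delta_{s_k},H)={\rm dist}(g_k,H).$$
These numbers exceed some $c>0$ for all large $k$. Indeed, otherwise a subsequence of $\{g_k\}$ would converge in norm, necessarily to $0$, which is impossible. For large $k$ we can therefore take $z_k\in N_n$ with $\delta_{s_k}(z_k)=1$ and $\|z_k\|\le1/c$. The vectors
\begin{equation}\label{correct}
x_i^n-\delta_{s_k}(x_i^n)\,z_k,\qquad i=1,\dots,n,
\end{equation}
lie in $N_n\cap\ker\delta_{s_k}$. They tend to $x_i^n$ as $k\to\infty$, because $\delta_{s_k}(x_i^n)\to\delta_t(x_i^n)=0$. Fix $k$ so large that they are within $\eta_n$ of $x_i^n$ and that $d(s_k,t)<1/j$. Note that $s_k\ne t$. Put $S_{n+1}=S_n\cup\{s_k\}$, and let $x_1^{n+1},\dots,x_n^{n+1}$ be the vectors (\ref{correct}). (If there is no task to perform, leave the set and the vectors unchanged.) By (i) these vectors are linearly independent. Since $N_{n+1}$ is infinite-dimensional, it contains a further independent vector $x_{n+1}^{n+1}$. A small enough $\eta_{n+1}$ completes the step.

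By (ii) the limits $y_i=\lim_nx_i^n$ exist, and $\|y_i-x_i^n\|\le2\eta_n$ for $i\le n$. So the $y_i$ are linearly independent, and they belong to every $N_n$. Take $Y=[\{y_i\}_{i=1}^\infty]$. \ $\black$

\bigskip

\noindent{\bf Proof of Theorem \ref{zeros}.} Suppose that $t_0\in\Omega^\alpha$. Then $T$ is not compact, so $X$ is infinite-dimensional. By (\ref{stable}) the family $\mathcal B$ of all the sets $\Omega^\beta$ is countable. Take $Y$ and $S$ from Lemma \ref{build} and put $Z=Z(Y)$. We prove by induction that
$$S\cap\Omega^\beta\subset Z^{(\beta)}\qquad\mbox{for every }\beta.$$
This is clear for $\beta=0$ and passes to limit ordinals. If $t\in S\cap\Omega^{\beta+1}$, then $T$ oscillates at $t$ along $\Omega^\beta$. Hence $t$ is an accumulation point of $S\cap\Omega^\beta\subset Z^{(\beta)}$, that is, $t\in Z^{(\beta+1)}$.

In particular $t_0\in Z(Y)^{(\alpha)}$, so $T$ is not almost $\alpha$-overtotal. \ $\black$

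\bigskip

\noindent{\bf Remark.} \ Lemma \ref{build} contains the theorem of \cite{FZ} quoted in the Introduction. Let $X$ be separable, and let $K$ be the $w^*$-closure of a bounded sequence $D\subset X^*$ that is not relatively norm-compact. The restriction operator $X\to C(K)$ oscillates at some $t_0$ along $K$, hence along $D$ by (\ref{closure}). Now take $\mathcal B=\{D\}$.

\medskip

The case $\alpha=\omega_1$ has the following geometric form.

\begin{corollary}\label{sigma}
Let $X$ be a separable Banach space.

{\rm(a)} If a $w^*$-compact set $K\subset X^*$ meets every $w^*$-closed subspace of infinite codimension in a countable set, then $K$ is a countable union of norm-compact sets.

{\rm(b)} The same conclusion holds for a weakly compact set $K\subset X$ that meets every subspace of infinite codimension in a countable set.
\end{corollary}

\noindent{\bf Proof.} Give $K$ the $w^*$-topology in (a) and the weak topology in (b); both are metrizable. The restriction operator, from $X$ in (a) and from $X^*$ in (b), is almost $\omega_1$-overtotal. By Theorem \ref{zeros} and (\ref{stable}), $\Omega^\alpha=\emptyset$ for some $\alpha<\omega_1$. So $K$ is covered by the $\sigma$-compact sets
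$$G_\beta=\Bigl(\bigcap_{\gamma<\beta}\overline{\Omega^\gamma}\Bigr)\setminus\overline{\Omega^\beta},\qquad 1\le\beta\le\alpha.$$
If $t\in G_\beta$, then $t\in\Omega^\gamma\setminus\Omega^{\gamma+1}$ for some $\gamma<\beta$. By (\ref{closure}) there is no oscillation at $t$ along $\overline{\Omega^\gamma}\supset G_\beta$. Thus $\delta$ is norm-continuous on each $G_\beta$, and the conclusion follows. \ $\black$

\bigskip

We turn to the operators with $\Omega^\alpha=\emptyset$. When $\alpha=1$, the set $\delta(K)$ can be approximated by finite sets. The next theorem gives the corresponding statement for every $\alpha$.

\begin{theorem}\label{approx}
Let $1\le\alpha\le\omega_1$, and let $T:X\to C(K)$ satisfy $\Omega^\alpha=\emptyset$. For every $\eps>0$ there is a countable $w^*$-compact set $L\subset X^*$, with $L^{(\alpha)}=\emptyset$ in the $w^*$-topology, whose Hausdorff distance in norm from $\delta(K)$ is at most $\eps$. In particular,
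$$\Bigl|\,\|Tx\|-\max_{f\in L}|f(x)|\,\Bigr|\le\eps\|x\|\qquad\forall x\in X.$$
\end{theorem}

On the interval, the converse of Theorem \ref{zeros} holds up to an arbitrarily small perturbation.

\begin{theorem}\label{perturb}
Let $X$ be separable, $1\le\alpha\le\omega_1$, and let $T:X\to C[0,1]$ satisfy $\Omega^\alpha=\emptyset$. Then $T$ is a norm limit of $\alpha$-overtotal operators.
\end{theorem}

Both theorems are proved by induction on $\alpha$, with the help of the following lemma.

\begin{lemma}\label{top}
Assume that $\Omega^\alpha=\emptyset$ and let $\eps>0$. There are $\beta<\alpha$ and a finite open cover of $K$ such that $\delta(U\cap\overline{\Omega^\beta})$ has norm diameter at most $\eps$ for every member $U$ of the cover.
\end{lemma}

\noindent{\bf Proof.} Each $t\in K$ lies in $\Omega^{\beta(t)}\setminus\Omega^{\beta(t)+1}$ for some $\beta(t)<\alpha$. So $t$ has an open neighbourhood $U_t$ with $\|\delta_s-\delta_t\|\le\eps/2$ for all $s\in U_t\cap\Omega^{\beta(t)}$. By lower semicontinuity this inequality also holds on $U_t\cap\overline{\Omega^{\beta(t)}}$. Choose a finite subcover, and let $\beta$ be the largest of the corresponding ordinals $\beta(t)$. \ $\black$

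\bigskip

\noindent{\bf Proof of Theorem \ref{approx}.} Assume the theorem for all smaller non-zero ordinals, for all $K$, $T$ and $\eps$. Take $\beta<\alpha$ from Lemma \ref{top} and put $F=\overline{\Omega^\beta}$. If $F=\emptyset$, then $\beta\ge1$ and the induction hypothesis applies. Otherwise $\delta(F)$ contains a finite $\eps$-net $N$. If $F=K$, take $L=N$. So we may assume that $\emptyset\ne F\ne K$, and in particular that $\beta\ge1$.

For $j\ge0$ write the compact set
$$R_j=\{t\in K:\ 2^{-j-1}\le d(t,F)\le2^{-j}\}$$
as a finite union of closed sets of diameter at most $2^{-j}$. List the non-empty pieces, for all $j$, in a finite or infinite sequence $\{K_n\}$. They cover $K\setminus F$. Choose $s_n\in F$ nearest to $K_n$. If the sequence is infinite, then
\begin{equation}\label{shrink}
\sup_{t\in K_n}d(t,s_n)\to0.
\end{equation}

The set $K_n$ misses $\Omega^\beta$, so the operator $x\mapsto(Tx)|_{K_n}$ has empty $\beta$-th spectrum. By the induction hypothesis there is a countable $w^*$-compact set $L_n$, with $L_n^{(\beta)}=\emptyset$, at Hausdorff distance at most $\eps/n$ from $\delta(K_n)$.

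The sets $L_n$ may accumulate at uncountably many points of $\delta(F)$. We translate them so that they accumulate only at $N$. Choose $c_n\in N$ with $\|c_n-\delta_{s_n}\|\le\eps$, and put
$$M_n=L_n-\delta_{s_n}+c_n,\qquad L=N\cup\bigcup_nM_n.$$
Then $L$ is countable, and its Hausdorff distance from $\delta(K)$ is at most $2\eps$. For $x\in X$ and $f\in M_n$ we have
$$|f(x)-c_n(x)|\le\frac{\eps}{n}\|x\|+\sup_{t\in K_n}|(Tx)(t)-(Tx)(s_n)|.$$
By (\ref{shrink}) and the uniform continuity of $Tx$, every $w^*$-neighbourhood of the finite set $N$ contains all but finitely many of the $M_n$. Hence $L$ is $w^*$-compact, and each point of $L\setminus N$ has a neighbourhood that misses $N$ and meets only finitely many $M_n$. Since $M_n^{(\beta)}=\emptyset$, it follows that $L^{(\beta)}\subset N$. Thus $L^{(\alpha)}\subset L^{(\beta+1)}=\emptyset$. As $\eps$ was arbitrary, the theorem is proved. \ $\black$

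\bigskip

\noindent{\bf Proof of Theorem \ref{perturb}.} We prove the following statement by induction on $\alpha$. Let $[a,b]\subset[0,1]$ with $a<b$, and let $\delta:[a,b]\to X^*$ define an operator with $\Omega^\alpha=\emptyset$. Then $\delta$ is a uniform limit of maps that define $\alpha$-overtotal operators and agree with $\delta$ at $a$ and $b$.

Fix $\eps>0$, take $\beta<\alpha$ from Lemma \ref{top}, and put $F=\overline{\Omega^\beta}\cup\{a,b\}$. Each $t\in F$ has a neighbourhood $U$ with $\|\delta_s-\delta_t\|\le\eps$ for $s\in U\cap F$, since a point of $F\setminus\overline{\Omega^\beta}$ is isolated in $F$. Let $\lambda:[a,b]\to X^*$ agree with $\delta$ on $F$ and be affine on the closure of each component of $[a,b]\setminus F$. This map is $w^*$-continuous, and it is norm-continuous off $F$.

Moreover, every $t\in[a,b]$ has a neighbourhood on which $\|\lambda_s-\lambda_t\|\le\eps$. To see this for $t\in F$, consider the two sides of $t$ separately. If $F$ accumulates at $t$ from one side, the estimate on that side follows by convexity. If it does not, $\lambda$ is affine on that side near $t$.

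A finite partition of unity and the Weierstrass theorem now give a polynomial with coefficients in $X^*$ that is uniformly within $2\eps$ of $\lambda$. After adding an affine map we get a polynomial $p$, within $4\eps$ of $\lambda$, that agrees with $\delta$ at $a$ and $b$. Choose a sequence $\{f_n\}\subset B_{X^*}$ that is total over $X$, and put
$$\rho_t=p_t+\eps\,(t-a)(b-t)\sum_{n=1}^\infty\frac{2^{-n}f_n}{t+n}.$$
For $x\ne0$, the function $t\mapsto\rho_t(x)$ is meromorphic in the plane. Its poles are negative integers, and there is at least one of them. So it is not identically zero, and it has only finitely many zeros in $[a,b]$. The map
$$\delta'=\delta-\lambda+\rho$$
is $w^*$-continuous and is within $5\eps$ of $\delta$. It equals $\rho$ on $F$, and it agrees with $\delta$ at $a$ and $b$. If $F=[a,b]$, it defines a $1$-overtotal operator, as required.

Otherwise $\beta\ge1$. Write $[a,b]\setminus F$ as a union of non-degenerate compact intervals $I_1,I_2,\dots$ with disjoint interiors, forming a locally finite family in $[a,b]\setminus F$. On $I_n$ the difference $\delta'-\delta$ is norm-continuous. So $\delta'|_{I_n}$ has the same iterated spectra as $\delta|_{I_n}$, and its $\beta$-th spectrum is empty. By the induction hypothesis we can change $\delta'$ on $I_n$ by at most $\eps/n$, keeping the values at the endpoints, so that it defines a $\beta$-overtotal operator into $C(I_n)$.

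Let $\sigma$ be the result of all these changes. It is a uniform limit of $w^*$-continuous maps, it is within $6\eps$ of $\delta$, and it equals $\rho$ on $F$. Let $x\ne0$, and let $Z$ be the zero set of $t\mapsto\sigma_t(x)$. By local finiteness $Z^{(\beta)}\subset Z\cap F$, and this set is finite. Hence $Z^{(\alpha)}=\emptyset$. \ $\black$

\section{Applications}

We can now prove the characterization announced in the Introduction.

\begin{theorem}\label{char}
Let $X$ be a separable Banach space and $1\le\alpha\le\omega_1$. The following are equivalent.

{\rm(a)} $X$ is isomorphic to a subspace of $C(L)$ for some countable compact $L$ with $L^{(\alpha)}=\emptyset$.

{\rm(b)} $X$ is isomorphic to a subspace of $C[0,1]$ in which the zero set of every non-zero function has empty $\alpha$-th derived set.

{\rm(c)} $X$ is isomorphic to an almost $\alpha$-overtotal subspace of $C(K)$ for some compact metric $K$.
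\end{theorem}

To pass from $C(L)$ to $C[0,1]$ isometrically we use a version of Shepard's inverse-distance interpolation \cite{Sh}.

\begin{lemma}\label{extend}
Let $L\subset[0,1]$ be compact and non-empty. There is a linear isometry $E:C(L)\to C[0,1]$ with $(Ef)|_L=f$ such that

{\rm(i)} every $Ef$ is real-analytic on $[0,1]\setminus L$, and the oscillating spectrum of $E$ is contained in $L$;

{\rm(ii)} if $f\ne0$, every accumulation point of the zeros of $Ef$ lies in $L^{(1)}$.
\end{lemma}

\noindent{\bf Proof.} For $k\ge1$ let $D_k$ be a maximal $4^{-k}$-separated subset of $L$. It has at most $4^k+1$ points. Let $\mu_k$ be the counting measure on $D_k$ and put $\mu=\sum_k8^{-k}\mu_k$. This is a finite measure whose atoms are dense in $L$. For $f\in C(L)$ put
$$g_f(z)=\int_L\frac{f(s)}{(z-s)^2}\,d\mu(s),\qquad z\in\mathbb C\setminus L,$$
and let $w=g_1$. Define $Ef=f$ on $L$ and $Ef=g_f/w$ on $[0,1]\setminus L$. Each value of $Ef$ is an average of values of $f$, so $\sup|Ef|=\|f\|$.

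If $t\in[0,1]$ and $0<{\rm dist}(t,L)\le4^{-k}$, then $t$ is within $2\cdot4^{-k}$ of $D_k$, so $w(t)\ge2^{k-2}$. Thus $w(t)\to\infty$ as $t$ approaches $L$. Let $s_0\in L$, and suppose that $|f(s)-f(s_0)|\le\eta$ whenever $s\in L$ and $|s-s_0|<2r$. For $t\notin L$ with $|t-s_0|<r$ we get
$$|(Ef)(t)-f(s_0)|\le\eta+\frac{2\|f\|\,\mu(L)}{r^2\,w(t)}.$$
So $Ef$ is continuous. It is clearly real-analytic off $L$. The density $(t-s)^{-2}/w(t)$ depends continuously on $t\notin L$, uniformly in $s\in L$, and this proves (i).

The function $g_f$ is meromorphic on the connected open set $\mathbb C\setminus L^{(1)}$. By dominated convergence,
$$\lim_{y\to0^+}(iy)^2g_f(s+iy)=f(s)\,\mu(\{s\})\qquad\forall s\in L.$$
Hence $g_f$ is not identically zero when $f\ne0$, and its zeros do not accumulate in $\mathbb C\setminus L^{(1)}$. Each zero of $Ef$ is either a zero of $g_f$ or a point of $L$, so (ii) follows. \ $\black$

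\bigskip

\noindent{\bf Proof of Theorem \ref{char}.} Assume (a). Every countable compact Hausdorff space is homeomorphic to a subset of $[0,1]$, so Lemma \ref{extend} applies. If $Z$ is the zero set of $Ef$ with $f\ne0$, then $Z^{(1)}\subset L^{(1)}$, and hence $Z^{(\alpha)}\subset L^{(\alpha)}=\emptyset$. This gives (b). Clearly (b) implies (c).

Finally, let $X\subset C(K)$ be almost $\alpha$-overtotal. By Theorem \ref{zeros}, $\Omega^\alpha=\emptyset$. For $0<\eps<1$, Theorem \ref{approx} gives a countable $w^*$-compact set $L\subset X^*$ with $L^{(\alpha)}=\emptyset$ and
$$(1-\eps)\|x\|\le\max_{f\in L}|f(x)|\le(1+\eps)\|x\|\qquad\forall x\in X.$$
So $x\mapsto x|_L$ embeds $X$ into $C(L)$. \ $\black$

\bigskip

\noindent{\bf Remark.} \ The proof shows that Theorem \ref{char} remains true if ``isomorphic'' is replaced throughout by ``$(1+\eps)$-isomorphic, for every $\eps>0$'', the compact spaces being allowed to depend on $\eps$. The passage from $\delta(K)$ to a countable set is in the spirit of Fonf's work on polyhedral spaces, where a norm $\sigma$-compact boundary is replaced by a countable one (see \cite{FST} and the references there). Here the countable set must also be $w^*$-compact and of prescribed rank.

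\medskip

For countable compact $L$, the space $C(L)$ has separable dual, and each of its infinite-dimensional subspaces contains a copy of $c_0$ \cite{PS}. So the case $\alpha=\omega_1$ gives the following.

\begin{corollary}\label{cantor}
Let $X$ be a subspace of $C(K)$ that does not embed into $C(L)$ for any countable compact $L$. Then some infinite-dimensional subspace of $X$ vanishes on a Cantor subset of $K$. This applies whenever $X^*$ is non-separable, and whenever $X$ has an infinite-dimensional subspace with no copy of $c_0$.
\end{corollary}

\noindent{\bf Remark.} \ One cannot ask for a Cantor set of positive Hausdorff dimension. Let $L\subset[0,1]$ be a Cantor set of dimension zero. Every separable Banach space embeds isometrically into $C(L)$. In the copy given by Lemma \ref{extend}, every non-zero function has only countably many zeros outside $L$.

\medskip

The countable ordinals correspond to the isomorphic classes of the spaces $C(L)$, and the forced rank of the zero sets jumps from one class to the next.

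\begin{corollary}\label{gap}
Let $X$ be a subspace of $C(K)$ and $0\le\xi<\omega_1$.

{\rm(a)} If $X$ embeds into $C[0,\omega^{\omega^\xi}]$, then it has a copy in $C[0,1]$ in which $Z(x)^{(\omega^\xi)}$ has at most one point for every $x\ne0$.

{\rm(b)} If it does not, then $Z(Y)^{(\omega^{\xi+1})}\ne\emptyset$ for some infinite-dimensional subspace $Y\subset X$.
\end{corollary}

\noindent{\bf Proof.} The $\omega^\xi$-th derived set of $[0,\omega^{\omega^\xi}]$ is a single point, so (a) follows from Lemma \ref{extend}.

Suppose that there is no $Y$ as in (b). By Theorem \ref{char}, $X$ embeds into some $C(L)$ with $L^{(\omega^{\xi+1})}=\emptyset$. By compactness, $L^{(\omega^\xi\cdot n)}=\emptyset$ for some integer $n\ge1$. By the Mazurkiewicz--Sierpi\'nski theorem, $L$ is then homeomorphic to a clopen subset of $[0,\omega^{\omega^\xi\cdot n}]$. Bessaga and Pe\l czy\'nski \cite{BP} proved that $C[0,\omega^{\omega^\xi\cdot n}]$ is isomorphic to $C[0,\omega^{\omega^\xi}]$. So $X$ embeds into the latter space. \ $\black$

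\bigskip

For $\xi=0$ we obtain a dichotomy for subspaces of $C[0,1]$. A space that embeds into $c_0$ has a copy in which zeros accumulate at one point at most. Any other space contains an infinite-dimensional subspace whose common zero set has infinite Cantor--Bendixson rank. The Szlenk index does not determine this behaviour: $c_0$ and $l_2$ have the same index, while Corollary \ref{cantor} applies to $l_2$.

\bigskip

Our last application concerns two other ways for a subspace of $C[0,1]$ to be regular. A subspace with finite oscillating spectrum embeds into $c_0$ \cite{EGS}. A subspace made of everywhere differentiable functions is finite-dimensional \cite{G}, and every copy of $l_1$ contains a function that is non-differentiable on a perfect set \cite{PT}. If countable exceptional sets are allowed, both conditions lead to the class of spaces found above.

\begin{theorem}\label{regular}
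For a separable Banach space $X$ the following are equivalent.

{\rm(a)} $X$ embeds into $C(L)$ for some countable compact $L$.

{\rm(b)} $X$ has a copy in $C[0,1]$ whose non-zero elements have only countably many zeros.

{\rm(c)} $X$ has a copy in $C[0,1]$ with countable oscillating spectrum.

{\rm(d)} $X$ has a copy in $C[0,1]$ each element of which is differentiable off some countable set.

{\rm(e)} $X$ has a copy in $C[0,1]$ whose elements are real-analytic off a fixed countable closed set.
\end{theorem}

\noindent{\bf Proof.} Conditions (a) and (b) are equivalent by Theorem \ref{char}. By Lemma \ref{extend}, (a) implies (c) and (e). Clearly (e) implies (d).

Let $X\subset C[0,1]$ be as in (c). Let $F$ consist of $0$ and of all points $t$ such that $\delta(U)$ has diameter greater than $1/2$ for every neighbourhood $U$ of $t$. This set is closed and is contained in $\Omega^1\cup\{0\}$, so it is countable. For $j\ge0$, the compact set $R_j=\{t:\ 2^{-j-1}\le{\rm dist}(t,F)\le2^{-j}\}$ misses $F$. So it has a finite subset $Q_j$ such that $\delta(Q_j)$ is a $1/2$-net in $\delta(R_j)$. The set $L=F\cup\bigcup_jQ_j$ is closed and countable, and $\max_{t\in L}|x(t)|\ge\|x\|/2$ for every $x\in X$. This gives (a).

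Let $X\subset C[0,1]$ be as in (d). By Theorem \ref{approx} it is enough to prove that $A=\Omega^{\omega_1}$ is empty. Suppose it is not. By (\ref{stable}) there is oscillation along $A$ at every point of $A$. In particular $\overline A$ is perfect. For $t\in A$ the functionals $(\delta_s-\delta_t)/|s-t|$, $s\ne t$, are unbounded. By the Banach--Steinhaus theorem,
\begin{equation}\label{rough}
\sup_{s\ne t}\frac{|x(s)-x(t)|}{|s-t|}=\infty
\end{equation}
for all $x$ in a residual subset of $X$. Hence some $x\in X$ satisfies (\ref{rough}) at every point of a countable dense subset of $A$. For this $x$, the points $t$ that satisfy (\ref{rough}) form a $G_\delta$ set. Its intersection with $\overline A$ is dense in $\overline A$, so it is uncountable. The function $x$ is differentiable at none of these points, which contradicts (d). \ $\black$

\bigskip

\noindent{\bf Remark.} \ In particular, no copy of $l_1$ in $C[0,1]$ has countable oscillating spectrum in the sense used here. This is at variance with the example announced in \cite{An}, if the same definition is intended there.

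\end{document}
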